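# Elementary moves on polytopes: the connectivity threshold and the diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Pournin and Rakotonarivo studied the graph on d-polytopes with n or n+1 vertices whose edges insert or delete one vertex. Their main theorem says that, for lattice polytopes in a cube, this graph is connected when n = d+1. We extend that theorem to all prisms, with a diameter bound linear in d, and show that in large cubes it fails for every other n. In the whole lattice ℤ^d with d ≥ 3, we prove that the graph is connected if and only if n ≤ 2d+1, which settles one of their questions. For real polytopes of fixed dimension we show that the diameter is (5+o(1))n. The leading constant was previously known only to lie between 4 and 6.

## 1. Introduction

Throughout, d ≥ 2 and n ≥ d+1. We identify a polytope with its vertex set. A *configuration* is a finite set in convex position that affinely spans ℝ^d. For A ⊂ ℝ^d, let G_n(A) be the graph whose nodes are the configurations in A with n or n+1 points. Two nodes are adjacent when one contains the other. Write [k] = {0,…,k}.

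### Previous results

These graphs were introduced by David, Pournin and Rakotonarivo [1], who proved the following. We know of no later improvement.

1. G_{d+1}([k]^d) is connected for every k ≥ 1, and hence so is G_{d+1}(ℤ^d). This is their main result (Theorem 1.2). No diameter bound is stated.
2. G_n(ℤ²) is connected exactly when n ∈ {3,5}. For d ≥ 4, G_n(ℤ^d) is disconnected when n = m·2^{d−2} with m = 4 or m ≥ 6. Their Question 7.3 asks whether G_n(ℤ^d) is ever connected when d ≥ 3 and n ≥ d+2.
3. 4n−2d ≤ diam G_n(ℝ^d) ≤ 6n−2. (Their Theorem 1.1 displays 4n−d and 6n−4. We quote the bounds established in their Lemma 2.7 and Theorem 2.5.)

### New results

**Theorem A.** *Let B ⊂ ℝ^{d−1} be any affinely spanning set, and let I ⊂ ℝ have at least two elements. Then G_{d+1}(B×I) is connected and has diameter at most 6d+12.*

In particular, for d ≥ 3 and every k ≥ 1,

$$2d+2\le \operatorname{diam}G_{d+1}([k]^d)\le 6d+12 .$$

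The lower bound comes from two simplices with no common vertex. Theorem A also answers Question 7.2 of [1] positively for all lattice prisms.

**Theorem B.** *Let d ≥ 3. Then G_n(ℤ^d) is connected if and only if n ≤ 2d+1. In that case its diameter is at most 6n+2.*

**Theorem C.** *Let d ≥ 2 and n ≥ d+2. Then G_n([k]^d) is disconnected for all sufficiently large k.*

Together with [1], Theorems B and C determine all n for which the main theorem of [1] holds, both in the lattice and in large cubes.

**Theorem D.** *For all d and n, diam G_n(ℝ^d) ≤ 5n−3d+6. In the plane,*

$$5n-9\le \operatorname{diam}G_n(\mathbb R^2)\le 5n .$$

*For fixed d ≥ 3,*

$$\operatorname{diam}G_n(\mathbb R^d)\ge 5n-O_d\big(\sqrt n\,(\log n)^{(d-2)/2}\big).$$

Besides standard convexity, we use two published results.

- **Kronecker's theorem** [2, Ch. XXIII]. If 1, θ_1,…,θ_q are linearly independent over ℚ, then the positive integer multiples of (θ_1,…,θ_q) are dense in ℝ^q/ℤ^q.
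- **Károlyi–Valtr** [3]. For n > e ≥ 2, there are n points in general position in ℝ^e with no subset in convex position of size greater than c_e(log n)^{e−1}.

The blocking cones, and the idea of parking vertices near the boundary of a polytope, come from [1].

## 2. Preliminaries

We write V+x and V−v for adding and removing a point. A point x *can be inserted* in V if x ∉ V and V+x is in convex position. If v ∈ V, no point of the *blocking cone*

$$v+\operatorname{cone}\{v-w: w\in V\}$$

can be inserted in V, since v lies in the convex hull of that point and V−v.

A *swap* is an insertion followed by a deletion, leading from one n-point configuration to another. The distance between two such configurations is twice the least number of swaps joining them. Every (n+1)-point configuration contains an n-point one. So if s swaps always suffice, the diameter is at most 2s+2.

**Lemma 1** (cf. [1, Lemma 2.4]). *If V and W are n-point configurations and V∪W is in convex position, then they are joined by |V∖W| swaps inside V∪W.*

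*Proof.* Suppose V ≠ W, and let ρ be the size of an affine basis of V∩W. Insert a point w ∈ W∖V, chosen outside aff(V∩W) if ρ ≤ d. The set V∖W has at least max(1, d+1−ρ) points. Only max(0, d−ρ) of them are needed to complete (V∩W)+w to a spanning set. Delete one of the others and repeat. ∎

A functional a *exposes* v in V if a(v) > a(w) for all w ∈ V−v. For a vector u ≠ 0, call v *u-safe* if some linear functional a exposing v has a(u) < 0. Call V *u-safe* if all its points are. The following facts are immediate.

- **(S1)** Being u-safe is an open condition on u, invariant under positive scaling.
- **(S2)** If v is u-safe in V and W is finite, then v is exposed in V∪(W+Tu) for all large T.
- **(S3)** A point exposed by a functional vanishing at u is both u-safe and (−u)-safe. Hence every point of a configuration is u-safe or (−u)-safe.

## 3. Prisms: proof of Theorem A

Call the last coordinate the *level* and its direction *vertical*. We use two observations.

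First, a point can be inserted in a simplex exactly when at least two of its barycentric coordinates are positive and at least one is negative. Any vertex with nonzero coordinate can then be deleted.

Second, two sets in convex position that lie on different horizontal hyperplanes have their union in convex position.

**Step 1: one swap creates a vertical edge.** Suppose the simplex S has no vertical edge. Write the vertical unit vector as Σ_{v∈S} δ_v v with Σδ_v = 0. At least three δ_v are nonzero. Exchanging up and down if necessary, assume that at least two are positive. Pick v with δ_v < 0.

Suppose some vertex w ≠ v lies below the top level of S. Let x be the point above w at that level. Its barycentric coordinates are those of w plus tδ, with t > 0. At least two are positive, and the one at v is negative. So we can swap v for x.

Otherwise S−v lies on the top level. Let x be the point at the level of v directly below some other vertex. Then x ≠ v, and by the second observation we can swap v for x.

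In both cases x ∈ B×I, and the new simplex has a vertical edge.

**Step 2: d+1 further swaps create a horizontal facet.** Fix distinct α, β ∈ I. Let ww′ be a vertical edge and v another vertex. Any point x ≠ v on the vertical line through v equals v+t(w−w′) for some t ≠ 0. So x can be swapped for any of v, w, w′.

Use this to move the d−1 vertices other than w and w′ to level α. Then insert the point at level β on the vertical line through one of them, and delete w′. Using the new vertical edge, move w to level α. The simplex now has a facet at level α and its apex at level β.

**Step 3: joining two simplices.** In at most d+2 swaps each, give the first simplex a facet F at level α and an apex at level β, and give the second a facet F′ at level β and an apex at level α.

By the second observation, at most one more swap each puts the first apex in F′ and the second apex in F. The two simplices now share two vertices, and their union F∪F′ is in convex position. Lemma 1 joins them in d−1 swaps.

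The total is at most 3d+5 swaps, so the diameter is at most 6d+12. ∎

## 4. Connectivity of G_n(ℤ^d) for n ≤ 2d+1

**Lemma 2.** *If d ≥ 3, every configuration with at most 2d+1 points is u-safe for some u.*

*Proof.* It suffices to cover the vertices by faces F_1,…,F_q that admit linearly independent outer normals a_1,…,a_q. Indeed, choose u with a_i(u) = −1 for all i. A vertex v ∈ F_i is exposed by a_i plus a small positive multiple of any functional exposing v, so it is u-safe.

The normal cone of a j-dimensional face has dimension d−j. Hence independent normals can be chosen greedily whenever

$$\dim F_i\le d-i\quad\text{for all } i. \tag{1}$$

Let F be a facet with the most vertices, and let R be the set of vertices outside F. The graph of the polytope induces a connected graph on R, because every vertex of R has a monotone edge path to the face farthest from F.

If |R| ≤ d−1, take F and the single vertices of R. If |R| = d, take F, an edge in R, and the other d−2 vertices. Both covers satisfy (1). In the remaining case, |R| = d+1 and all facets are simplices.

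We claim that in this case some facet misses two disjoint edges. If R contains two disjoint edges, then F will do. Otherwise R, being connected with at least four vertices, induces a star with centre b and leaves ℓ_1,…,ℓ_d.

Choose a facet containing ℓ_i but not b. It is a simplex, so its other vertices are neighbours of ℓ_i. It therefore equals F−f_i+ℓ_i for some f_i ∈ F. The f_i are distinct, because a ridge lies in only two facets. So ℓ_2f_1 and ℓ_3b are disjoint edges missing the facet F−f_1+ℓ_1. This proves the claim.

Thus the vertices are covered by a facet F, two edges E_1 and E_2, and d−3 single vertices, all disjoint. For d ≥ 4 this cover satisfies (1).

Let d = 3, and let a_1 be the normal of F. Suppose no independent normals exist. Then span(a_1,a_2) = E_2^⊥ for every outer normal a_2 of E_1 that is not parallel to a_1. It follows that E_1 and E_2 are parallel to each other and to F.

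Project along their common direction. Then F becomes an edge and E_1, E_2 become two further vertices, so the image is a quadrilateral. The side joining those two vertices pulls back to a facet with four vertices. This is a contradiction. ∎

Now let P and Q be n-point lattice configurations, with d ≥ 3 and n ≤ 2d+1. By Lemma 2 and (S1), there are linearly independent integer vectors u and u′ such that P is u-safe and Q is u′-safe.

Choose a primitive integer functional f with f(u) > 0 and f(u−u′) > 0. Use lattice coordinates in which f is the last coordinate. Let S ⊂ ℤ^{d−1} have n points, including 0, the unit vectors, and twice a unit vector. For a large integer K, put

$$Z=\{(Ks,-|s|^2):s\in S\}.$$

The functional (y,t) ↦ t+(2/K)⟨s,y⟩ exposes the point indexed by s, and it tends to f as K grows. So Z is a configuration that is both (−u)-safe and (u′−u)-safe. Likewise there is a lattice configuration Z′ that is (−u′)-safe and (u−u′)-safe.

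By (S2), for a large integer T, any two consecutive terms of

$$P,\quad Z+Tu,\quad Z'+Tu',\quad Q$$

have their union in convex position. Lemma 1 joins P to Q in at most 3n swaps. This proves the positive part of Theorem B, with the diameter bound 6n+2.

## 5. Configurations that admit no insertion

We prove Theorem C and the rest of Theorem B by constructing n-point configurations in which no available lattice point can be inserted. Such a configuration is an isolated node. Its translates supply other nodes, so the graph is disconnected.

We work in barycentric coordinates:

$$H=\{(x_0,\dots,x_d):\textstyle\sum x_j=1\},\qquad \Delta=\operatorname{conv}(e_0,\dots,e_d).$$

Let Λ ⊂ H be an affine lattice containing e_0,…,e_d, and let N be a positive integer. Call c ∈ Λ an *i-cap* if

- c_i = −1/N, and
- every point of Λ is an integer affine combination of c and the e_j with j ≠ i.

Superscripts index points and subscripts index coordinates.

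### 5.1 One point can block a whole facet

**Lemma 3.** *Let c be an i-cap with c_j > d/N for all j ≠ i. If x ∈ Λ and x_i = min_j x_j < 0, then c ∈ conv({x} ∪ {e_j : j ≠ i}).*

*Proof.* Write x = tc + Σ_{j≠i} z_j e_j with integer coefficients. Then x_i = −t/N, so t ≥ 1. All coordinates of x are at least −t/N. Hence, for j ≠ i,

$$tc_j+z_j=x_j\le 1+dt/N<1+tc_j .$$

So z_j ≤ 0, and tc = x + Σ|z_j|e_j. ∎

### 5.2 So can any prescribed number of points

**Lemma 4.** *Let d ≥ 3 and r ≥ 1. There is γ ∈ H with γ_0 = 0 such that the following holds for every compact set K ⊂ H∩{x_0 > 0}. If N is large enough and Λ has a 0-cap c close enough to γ, then there are distinct w¹,…,w^r ∈ Λ such that, with W = {e_1,…,e_d,w¹,…,w^r}:*

- *(a) w^s_0 < 0, and 0 < w^s_j < 1 for j ≥ 1;*
- *(b) each w^s is exposed in W∪K;*
- *(c) no x ∈ Λ with x_0 = min_j x_j < 0 can be inserted in W.*

*Proof.* Put F = conv(e_1,…,e_d) and D = (d−1)r+1. Define

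$$p^s=e_d+\frac sD\big(e_1+\dots+e_{d-1}-(d-1)e_d\big),\qquad g(s)=\frac sD+s\big(D-(d-1)s\big).$$

For 1 ≤ s ≤ r we have g(s) > 0, and the coordinates p^s_1,…,p^s_d lie in [1/D, 1−1/D]. Fix ε > 0 so small that, for these s,

$$2D(D+d)\,g(s)\,\varepsilon\le1,\qquad 2D\,|g'(s)|\,\varepsilon\le 1. \tag{2}$$

Set

$$\gamma=p^1+\frac{\varepsilon}{3D}(2e_d-e_1-e_2),\qquad u=D(c-p^1).$$

Since Dp¹ has integer coordinates, translation by u preserves Λ. Also u_0 = −D/N. So for c close to γ and N large,

$$|u_j|\le\varepsilon\ \text{ for all } j,\qquad u_1,u_2<u_0<0. \tag{3}$$

Define w^s = p^s + g(s)u. This point lies in Λ, because p^s+(s/D)u = sc+(1−s)e_d and g(s)−s/D is an integer. Part (a) follows from (2) and (3).

For the other two parts, write each x ∈ H uniquely as x = y+τu, with y ∈ H and y_0 = 0. Then τ = −Nx_0/D.

*Proof of (b).* Put ξ = D(y_1+⋯+y_{d−1})/(d−1). The pair (ξ,τ) equals

- (0,0) at e_d,
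- (s,g(s)) at w^s,
- (D/(d−1),0) at e_1,…,e_{d−1}.

All these pairs lie on or below the graph of the strictly concave function g. Hence the affine function

$$\varphi_s=\tau-g(s)-g'(s)(\xi-s)$$

vanishes at w^s and is negative on the rest of W.

Let θ = D(u_1+⋯+u_{d−1})/(d−1), so that |θ| ≤ Dε. On K we have φ_s = (1+θg′(s))τ + O(1), with the error bounded independently of N. By (2), the coefficient of τ is at least 1/2. Moreover τ → −∞ uniformly on K as N → ∞. So φ_s < 0 on K for large N.

*Proof of (c).* Let x be as in (c), so τ > 0. Write x = tc+z, where t is an integer and z is an integer vector with z_0 = 0. Then y = tp¹+z. Thus Dy is integral, and y_1 ≡ ⋯ ≡ y_{d−1} ≡ t/D (mod 1).

Suppose first that y ∈ F. If D divides t, then y is integral, so y is some e_j. Choose i ∈ {1,2} with i ≠ j. By (3), x_i = τu_i < τu_0 = x_0, contrary to the hypothesis.

So y_1 = ⋯ = y_{d−1} = s/D for an integer s ≥ 1 with (d−1)s ≤ D. As d ≥ 3, this gives s ≤ r and y = p^s. Either x lies on the segment from p^s to w^s, or w^s lies between p^s and x. Since p^s ∈ F, the point x cannot be inserted in either case.

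Suppose now that y ∉ F. Let −μ be the smallest coordinate of y, so μ ≥ 1/D. The corresponding coordinate of x is at least x_0, so (3) gives μ ≤ 2ετ. Put q = τ/g(1). By (2), for every j ≥ 1,

$$y_j\le 1+(d-1)\mu\le (D+d)\mu\le 2(D+d)\varepsilon\tau\le q/D\le q\,p^1_j .$$

Thus qw¹−x = qp¹−y is a nonnegative combination of e_1,…,e_d. Therefore w¹ ∈ conv(F∪{x}), and x cannot be inserted. ∎

### 5.3 Lattices with prescribed caps

**Lemma 5.** *Let γ⁰,…,γ^d ∈ H satisfy γ^i_i = 0, and let 0 < ρ < 1/(d+1). There are N > 1/ρ and a lattice Λ that has, for each i, an i-cap within distance ρ of γ^i in the maximum norm.*

*Proof.* Take algebraically independent reals α_1,…,α_d. Put α_0 = −α_1−⋯−α_d and α = (α_0,…,α_d). For each i fix an index i′ ≠ i.

We claim that 1 and the ratios α_j/α_i with j ∉ {i,i′} are linearly independent over ℚ. A relation among them is an identity of rational functions Σ_i ℓ_i/α_i = constant, where ℓ_i is a combination of the α_j with j ∉ {i,i′}. The linear forms α_i are pairwise non-proportional, so α_i divides ℓ_i. Any d of these forms are independent, so all coefficients of ℓ_i vanish. This proves the claim.

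Apply Kronecker's theorem to twice these ratios. It gives an odd integer b > 0 such that bα_j/α_i is within ρ/d of γ^i_j modulo 1, for all i and all j ∉ {i,i′}. The vector bα/α_i−γ^i has an integer i-th coordinate, and its coordinate sum is −1. Hence

$$\operatorname{dist}_\infty\big(b\alpha/\alpha_i-\gamma^i,\ \mathbb Z^{d+1}\big)<\rho\quad\text{for all } i. \tag{4}$$

Next choose an integer vector a with sum zero, with all entries coprime to b, and with direction as close to that of α as we wish. To obtain it, start from a vector with entries in {±1,±2} and sum zero. Then add b times a long integer vector of sum zero whose direction is close to that of α.

Choose a large N with bN ≡ 1 modulo a_0a_1⋯a_d, and put

$$L=\mathbb Z^{d+1}+\mathbb Z\,\frac aN,\qquad \Lambda=L\cap H .$$

The group L contains

$$\frac{bN-1}{a_i}\cdot\frac aN=\Big(b-\frac1N\Big)\frac a{a_i},$$

which is as close as we wish to bα/α_i. By (4), some integer translate c^i of this vector is within ρ of γ^i.

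The coordinate sum of c^i is an integer that differs from 1 by less than 1, so c^i ∈ Λ. Its i-th coordinate is congruent to −1/N modulo 1 and has absolute value less than ρ, so it equals −1/N.

Finally, L has covolume at least 1/N. The vectors c^i and e_j (j ≠ i) have determinant ±1/N, so they form a basis of L. Thus c^i is an i-cap. ∎

### 5.4 End of the proof of Theorem B

Let n = 2d+1+r with r ≥ 1. Let γ⁰ be the point γ of Lemma 4. For i ≥ 1, let γ^i be the centroid of the facet x_i = 0 of Δ. Let K ⊂ H∩{x_0 > 0} be a compact neighbourhood of {e_0,γ¹,…,γ^d}.

Apply Lemma 5 with ρ small, and then apply Lemma 4 to the cap c⁰. Put

$$V=\{e_0,\dots,e_d\}\cup\{c^1,\dots,c^d\}\cup\{w^1,\dots,w^r\}.$$

This set has n points, and it is in convex position:

- e_j is its only point with x_j ≥ 1;
- for i ≥ 1, c^i is its only point with x_i < 0;
- each w^s is exposed, by Lemma 4(b).

Let x ∈ Λ. If x ∈ Δ, it cannot be inserted in V. Otherwise its smallest coordinate x_i is negative. If i = 0, Lemma 4(c) shows that x cannot be inserted. If i ≥ 1, Lemma 3 does, since the coordinates c^i_j with j ≠ i are close to 1/d and N is large.

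As Λ is affinely isomorphic to ℤ^d, the graph G_n(ℤ^d) has an isolated node. ∎

### 5.5 Proof of Theorem C

It suffices to find an n-point lattice configuration in the nonnegative orthant in which no lattice point of that orthant can be inserted.

**The case d ≥ 3.** Take γ from Lemma 4 with r = n−d−1. Choose large distinct primes L_1,…,L_{d−1}. For 1 ≤ j < d, choose a fraction c_j close to γ_j with denominator exactly L_j. Then

$$1-c_1-\dots-c_{d-1}=A/M$$

in lowest terms, where M = L_1⋯L_{d−1}. Choose integers C and L_d > 0 with CM−AL_d = 1. Put c_d = C/L_d, N = ML_d and c_0 = −1/N. Then c lies in H and is close to γ.

Let Λ = {x ∈ H : L_jx_j ∈ ℤ for 1 ≤ j ≤ d}. In this lattice Δ has normalized volume N. So conv(c,e_1,…,e_d) has normalized volume 1, and c is a 0-cap.

Lemma 4 with K = {e_0} gives an n-point configuration W+e_0. A point of Λ with x_1,…,x_d ≥ 0 either lies in Δ or is covered by Lemma 4(c), so it cannot be inserted. The map x ↦ (L_1x_1,…,L_dx_d) identifies these points with the lattice points of the orthant.

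**The case d = 2.** Put m = n−2. Take the origin and the points

$$v_j=\Big(j,\tbinom m2-\tbinom j2\Big),\qquad 0\le j\le m.$$

A point on an axis is collinear with two vertices, so it cannot be inserted. A point of the quadrant with first coordinate j, where 0 < j < m, lies in the polygon or in the blocking cone of v_j.

The blocking cone of v_{m−1} contains the point (m,1) = 2v_{m−1}−v_{m−2}. It also contains the directions (0,1) and (1,2−m), hence (1,0). So it contains all remaining lattice points of the quadrant. ∎

**Example.** Take the points 0, (2,0,0), (0,3,0), (0,0,5) and (1,1,1). Since 1/2+1/3+1/5 = 1+1/30, the last point is a 0-cap with N = 30. By Lemma 3, G_5([k]³) is disconnected for every k ≥ 5.

## 6. The upper bound in Theorem D

Let P and Q be n-point configurations. Put m = n−d and h = ⌊m/2⌋+1, so that 1 ≤ h ≤ m. We will park h points near P, later move them near Q, and park m−h points far away.

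### A common direction

Call u ≠ 0 *generic* if it is not parallel to a difference of two distinct points of P∪Q. Let ν_P(u) be the number of points of P that are not u-safe, and define ν_Q in the same way.

By (S3), ν_P(u)+ν_P(−u) ≤ n for every u ≠ 0. For generic u the sum is at most m, because (S3) applies to the preimages of the at least d vertices of the projection of P along u.

Let Ω be the set of generic vectors if d ≥ 3, and ℝ²∖{0} if d = 2. In both cases Ω is connected, and min(ν_P(u), ν_P(−u)) ≤ h on Ω. The same holds for Q.

The set O = {u ∈ Ω : ν_P(u) ≤ h} is open, and O∪(−O) = Ω. By connectedness, O∩(−O) is nonempty. Being open, it contains a generic u. After changing the sign of u if necessary,

$$\nu_P(u)\le h\quad\text{and}\quad \nu_Q(u)\le h .$$

Let P° and Q° be the sets of u-safe points of P and Q.

### Three centres and their satellites

Choose a linear functional a that vanishes at u and is injective on P∪Q. Exchanging P and Q if necessary, assume that its maximum on P∪Q is attained at x ∈ P. Let y minimize a on Q.

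Call a d-point subset of P∪Q a *base* if its projection along u is affinely independent. Choosing among the vertices of the projections, we find bases B_P ⊂ P° and B_Q ⊂ Q° with x ∈ B_P and y ∈ B_Q. Extend {x,y} to a base B* ⊂ B_Q+x.

By basis exchange, B_P can be turned into B* by at most d−1 single replacements, through bases containing x. At most one more replacement turns B* into B_Q.

Let z = z_0+Tu, where a(y) < a(z_0) < a(x). For large T:

- P°+z and Q°+z are in convex position;
- B+z is an affine basis for every base B;
- the functional ⟨u,·⟩ exposes z in U = P∪Q∪{z}.

Attach the functionals a, −a and ⟨u,·⟩ to the *centres* x, y and z respectively. Through each centre take a sphere on which its functional is maximized at that centre. On these spheres choose sets X, Y, Z of h, h and m−h new points, called *satellites*. Take them very close to x, y and z respectively, and on no hyperplane spanned by points of U.

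Suppose that W ⊂ U is in convex position. Select some centres that belong to W and are exposed in W by their attached functionals, and add their satellites to W. If the satellites are close enough, the result is in convex position. Indeed, each selected centre and each of its satellites is exposed by the outer normal of the sphere at that point. Every other point is exposed as it was in W.

There are finitely many such W, so one choice of satellites works for all of them. The following sets are therefore in convex position:

1. P∪X and Q∪Y;
2. (P°+z)∪X∪Z and (Q°+z)∪Y∪Z;
3. (B+z)∪X∪Z, for every base B containing x;
4. (B*+z)∪X∪Y∪Z.

### The path

Swap h points of P∖B_P, including all those that are not u-safe, for the points of X. Then swap the other m−h points of P∖B_P for the points of Z, and insert z. This reaches (B_P+z)∪X∪Z in 2m+1 moves. In the same way, Q is 2m+1 moves from (B_Q+z)∪Y∪Z.

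Join these two (n+1)-point sets by replacements, each consisting of a deletion followed by an insertion. First turn B_P into B*, then X into Y, and finally B* into B_Q. This takes at most d+h replacements.

Every set visited is contained in one of the sets listed above, so it is in convex position. Apart from P and Q, each one contains either an affine basis B+z, or d affinely independent points of U together with a satellite. So every set visited is spanning.

The length of the path is at most

$$4m+2+2(d+h)\le 5m+2d+4=5n-3d+4 .$$

Adding one move at each end gives diam G_n(ℝ^d) ≤ 5n−3d+6. ∎

**Remark.** For simplices this path has length at most 2d+8. So if the number of vertices is unrestricted along the way, polytopes with n and n′ vertices are at distance at most n+n′+6. This improves the bound n+n′+4d of [1, Lemma 2.8]. It is within 6 of optimal, since disjoint vertex sets require n+n′ moves.

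## 7. The lower bounds in Theorem D

Choose an n-point set S ⊂ ℝ^{d−1} and an integer κ < n with the following property: every subset of S with more than κ points has one of its points in the interior of its convex hull.

For d = 2 take κ = 2. For d ≥ 3 and n large, the Károlyi–Valtr theorem gives κ = O_d((log n)^{d−2}). Here general position ensures that a point in the convex hull of the others lies in its interior.

Write points of ℝ^d as (y,t) ∈ ℝ^{d−1}×ℝ, and put

$$P_\varepsilon=\{(\varepsilon s,-\varepsilon^2|s|^2):s\in S\},\qquad R_\delta=\{(y,t):t<\delta(1+|y|)\}.$$

**Lemma 6.** *Given δ > 0, the following holds for all small ε > 0. Every set in convex position that contains more than κ points of P_ε is spanning and lies in R_δ.*

*Proof.* Let V ⊂ P_1 have more than κ points. Take v ∈ V whose projection to ℝ^{d−1} is interior to the projection of conv V. The cone generated by the vectors v−w, w ∈ V, projects onto ℝ^{d−1}. By strict concavity it also contains (0,1). Hence (0,1) is an interior direction of this cone.

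So V is spanning, and the blocking cone of v contains {t ≥ K(1+|y|)} for some K > 0. One K serves for all of the finitely many V.

Now apply the map (y,t) ↦ (εy,ε²t). The blocked region becomes {t ≥ K(ε²+ε|y|)}. It contains the complement of R_δ when ε ≤ min(1, δ/K). ∎

### The two configurations

Let J = 1 if d = 2, and J = ⌈√(n/κ)⌉ otherwise. Choose unit vectors σ_1,…,σ_J ∈ ℝ^{d−1}, any d−1 of which are linearly independent. By compactness there is δ ∈ (0,1/3) such that, for every y,

$$|\langle\sigma_j,y\rangle|<2\delta|y|\quad\text{holds for at most } d-2 \text{ indices } j. \tag{5}$$

Take ε small, and set P = P_ε and R = R_δ. For each of the 2J vectors σ = ±σ_j, consider the affine bijection

$$(y,t)\mapsto\big(\sigma+y,\ 3+2\langle\sigma,y\rangle-t\big).$$

It sends P onto a small cluster on the paraboloid t = 2+|y|². Choose subsets Q_σ of these disjoint clusters, of sizes as equal as possible and with n points in total. Let Q be their union.

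Both P and Q are configurations. For d = 2 this is clear. For d ≥ 3 and n large, it follows from Lemma 6, because each Q_σ has more than κ points. Also P ⊂ R and Q∩R = ∅.

**Claim.** *A set in convex position that meets R contains at most*

$$\beta=(J+d-2)\Big\lceil \frac n{2J}\Big\rceil+J\kappa$$

*points of Q.*

*Proof.* Let (y,t) ∈ R be a point of the set. Call σ *heavy* if the set contains more than κ points of Q_σ. For heavy σ, Lemma 6, transported by the affine map above, gives

$$1+2\langle\sigma,y\rangle-t<\delta(1+|y-\sigma|)\le2\delta(1+|y|).$$

Adding t < δ(1+|y|) and using δ < 1/3, we get ⟨σ,y⟩ < 2δ|y|. By (5), at most d−2 of the pairs ±σ_j have both members heavy. Each such pair contributes at most 2⌈n/2J⌉ points. Every other pair contributes at most ⌈n/2J⌉+κ. ∎

### Counting swaps

Consider any sequence of swaps from P to Q. Put a token on each point of P. At each swap, move the token of the deleted point to the inserted point. The old position of that token, its new position, and the positions of all other tokens are together in convex position. We count three disjoint kinds of swaps.

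- **From R to its complement.** Every token starts in R and ends outside R. So there are at least n such swaps.
- **Within R.** Order the tokens by the time of their first move. When any of the first n−κ tokens makes its first move, more than κ points of P are present. By Lemma 6, that move stays in R. So there are at least n−κ such swaps.
- **Within the complement of R.** Order the tokens by the time of their last move. When any token after the first β makes its last move, more than β points of Q are present. By the Claim, that move avoids R. So there are at least n−β such swaps.

Hence the distance from P to Q is at least 6n−2κ−2β.

For d = 2 we have κ = 2 and β = ⌈n/2⌉+2, so the distance is at least 5n−9.

For d ≥ 3 we have β = n/2+O_d(√(nκ)), so the distance is at least 5n−O_d(√n (log n)^{(d−2)/2}). This completes the proof of Theorem D. ∎
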